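# A Sampling Algorithm without Critical Slowing Down for the BCSOS Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a sampling algorithm for the BCSOS model and prove that its dynamical exponent is $z=0$, throughout the rough phase and at the roughening transition. For an $L\times L$ box with flat boundary, it produces an independent configuration in $L^{2+o(1)}$ operations, with an error smaller than any prescribed power of $1/L$.

**PACS** numbers: 05.10.Ln, 05.50.+q, 64.60.Ht, 68.35.Rh

## Introduction

At a critical point, the work needed for one independent configuration of an $L\times L$ system typically grows like $L^{2+z}$ with $z>0$. For solid-on-solid models this critical slowing down is greatly reduced by the valleys-to-mountains reflection (VMR) algorithm [1]. Hasenbusch, Lana, Marcu and Pinn [2] carried that algorithm over to the BCSOS model, whose heights obey hard constraints. They measured $z=1.20(2)$ at the roughening coupling $K_r$ and $z<0.79(9)$ at $K_r/2$. The loop algorithm [3] lowered these values to $0.71(5)$ and $0.19(2)$, the latter being also compatible with logarithmic growth. Very fast decorrelation has been observed at $K=0$ [4].

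The proved bounds are much weaker. Polynomial algorithms are known for $K=0$ [5], for $K\le K_r/2$ [6], and, by recent work of Chen and Liu on general graphs, for all $K\le K_r$ [7]. The last result has a polynomial of high degree. Away from the free fermion point $K_r/2$, where dimer methods [8] are available, we know of no bound close to linear in the volume. Here we prove one for all $0\le K\le K_r$.

To define the model [9], identify the even sublattice with $\mathbb Z^2$ and the odd sublattice with its faces. A link of $\mathbb Z^2$, with its two endpoints and two faces, is a plaquette. For a rectangle $R\subset\mathbb Z^2$, let $\partial R$ be the set of its outside neighbors, and $E(R)$ the set of links with an endpoint in $R$. Integer heights live on $R\cup\partial R$ and on the faces touching $R$. The heights of a face and of any of its corners differ by $\pm1$. The flat boundary condition is $h=0$ on $\partial R$. The weight is

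$$\exp\Big(-\tfrac K4\sum_{[i,j]}(h_i-h_j)^2\Big),\tag{1}$$

where the sum runs over both diagonals of every plaquette of $E(R)$. The transition is at $K_r=\ln2$.

**Theorem.** *Fix $0\le K\le K_r$ and $\kappa>0$. For the flat $L\times L$ box, $L\ge3$, there is a randomized algorithm whose output is within total variation distance $L^{-\kappa}$ of the distribution (1). Including all preprocessing, it uses at most*

$$L^2\exp\big(C(\ln L)^{3/4}\ln\ln L\big)\tag{2}$$

*operations on numbers of $O(\ln L)$ bits, where $C=C(K,\kappa)$.*

We draw the variables one at a time from approximate conditional probabilities, as in tensor network Monte Carlo [10]. These probabilities are ratios of partition functions. We compute the partition function of a rectangle from those of overlapping smaller rectangles, using only $L^{o(1)}$ boundary conditions on each cut. This is a form of skeleton approximation [11], an idea applied numerically to tensor networks in [12].

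The boundary conditions come from a library of smaller samples. Averaging over the library on a single cut leaves a Monte Carlo error that is far too large. We therefore expand this error again on a later cut, and repeat, in the spirit of Halton's residual correction [13].

The constraints are the main obstacle, because a steep boundary can freeze the surface. We avoid this by passing to a monotone cluster representation. Two new difficulties then arise: the boundary conditions are nonlocal, and the circuit estimate of [14], which is our input from criticality, applies only away from the boundary. Lemmas 3–5 deal with these.

## The skeleton algorithm for the BCSOS model

*Cluster representation.* We use the representation of [15,16]. On even sites put $\sigma=+$ or $-$ according as $h\equiv0$ or $2\pmod 4$. On odd sites put $\sigma'=\pm$ according as $h\equiv\pm1$. These spins determine the heights. With $c=e^K\in[1,2]$, the weight of a plaquette, including the constraint, is proportional to

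$$\mathbf 1[\sigma\text{ equal}]+\mathbf 1[\sigma'\text{ equal}]\,\big(\mathbf 1[\sigma\text{ unequal}]+(c-1)\mathbf 1[\sigma\text{ equal}]\big).$$

Call the link *frozen* in the first term and *deleted* in the second. Let $Y$ consist of $\sigma$ and the link states. Given $Y$, the spin $\sigma'$ is an independent fair sign on each set of faces joined across deleted links. The heights can thus be drawn from $Y$ in linear time, and it suffices to sample $Y$. By Euler's formula its weight is proportional to

$$2^{\#\text{clusters}}\prod_e f_e,\qquad f_e=\begin{cases}2&\text{frozen, equal spins},\\ c-1&\text{deleted, equal spins},\\ 1&\text{deleted, unequal spins}.\end{cases}\tag{3}$$

Clusters are connected by frozen links. A link between unequal spins is never frozen.

Formula (3) makes sense on any finite graph. We may *pin* some spins, and some links between pinned spins. The factors $f_e$ of pinned links are then omitted. We may also *wire* pinned sites of equal spin, so that they count as connected. Conditioning on the configuration of a subgraph is the same as pinning it. The flat boundary is pinned to $+$ and wired. Summing (3) over the unpinned links gives

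$$\sum_{\tau}\ \prod_{ij:\ \sigma_i=\sigma_j}(c+\tau_i\tau_j),\tag{4}$$

where the auxiliary spins $\tau_i=\pm1$ agree across wirings and pinned frozen links.

*Order of sampling.* The algorithm samples any flat box of aspect ratio at most 3. Let $F$ be the rectangle not yet sampled. We remove from $F$ an outermost line of sites, choosing one of the shorter length. We draw its spins one by one, and then the links that leave $E(F)$ when it is removed. For each variable we evaluate the partition function with each allowed value pinned, multiply by $f_e$ in the case of a link, and choose proportionally. It remains to describe this evaluation.

*Scales and library.* Distances are in the maximum norm, and $B(y,n)$ is the box of radius $n$ about $y$. Put

$$m=\lceil C_0\sqrt{\ln L}\,\rceil,\quad \theta=e^{-m},\quad \varepsilon=e^{-m^2/7},\quad X=e^{m^{3/2}\ln m},$$

$$q=C_1m,\quad k=\lceil C_2m^{3/2}\rceil,\quad r=\lceil X^{C_3}\rceil .$$

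The large integers $C_1,C_2,C_3$ are chosen in this order and depend only on $K$. The constant $C_0$ is chosen last. We may assume that $L$ is large. Let $w_0$ be a large fixed power of two.

For a rectangle with shorter side $H$, let $w$ be the largest power of two not exceeding $H/(20m)$. Put $g=2^{-q}w$ if this is at least $w_0$, and $g=0$ otherwise. Neither $w$ nor $g$ increases on passing to a subrectangle. The rectangle is *small* if $w<w_0$.

For each power of two $w\in[w_0,L/(20m)]$, the *library* contains $2m$ batches of $r$ samples of the flat $15mw\times40mw$ box. Such a box involves only scales below $w$. The algorithm can therefore generate its own library, in increasing order of $w$.

*Sources.* Boundary conditions are supplied by sources. A *source* is a set of sites, called terminals, with given spins and a partition into wired *classes*. There are two kinds.

The *outer source* has terminals $\partial F$. Its classes are given by the clusters of the configuration outside $F$ and $E(F)$. Everything beyond the original box is regarded as $+$ and frozen.

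An *island* is created when a rectangle $R$ is cut. Orient $R$ so that its width is at least its height, and let $y_-,y_+$ be the bottom and top rows of $\partial R$. Let $y'_\pm$ be the multiples of $g$ between them with $g\le|y'_\pm-y_\pm|<2g$. If $g=0$, put $y'_\pm=y_\pm\mp1$. For a cut in column $x$, define the trapezoid

$$D=\{(x-d,y):\ 0\le d\le\min(w/4,\ y-y'_-,\ y'_+-y)\}.$$

Its *tips* are $(x,y'_\pm)$. Its *back* consists of the sites whose left neighbor is not in $D$.

A configuration $\zeta$ on $D$ defines an island whose terminals are the whole column $x$ of $\mathbb Z^2$. From tip to tip, the spins and classes are those of $\zeta$. Beyond each tip there is a single $+$ class, called a *gap*. A class is *anchored* if its cluster contains a back site with $d\ge g$. Islands with more than $k$ anchored classes are discarded.

A library sample of scale $w$ supplies a $\zeta$ by restriction to a centered copy of $D$. We write $\rho$ for the law of this restriction when the sample is exact.

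*Problems.* Let $R\subset F$ carry the outer source on those sides that lie in $\partial F$, and an island on each other side. A class meeting $\partial R$ is *marked* for $R$ if it is anchored, or if it has a terminal at distance more than $g(R)$ from $R\cup\partial R$. A marked class remains marked for every subrectangle whose boundary it meets.

A *problem* consists of $R$, its sources, and an extra wiring among the marked classes. Variables of $R$ and $E(R)$ already drawn in the current line are pinned. If a pinned frozen link joins $R$ to an island terminal of the opposite spin, it is treated as deleted. The *value* of the problem is its partition function $Z$. The sampling procedure needs the value for $R=F$.

*Cuts.* Let $R_x$ be the part of $R$ to the right of column $x$. A class is *live* at $x$ if it is marked for $R$, or if it meets $\partial R$ both in columns $\le x$ and in columns $>x$. A *left state* at $x$ consists of spins on column $x$ of $R$, together with a wiring of these sites and the live classes. To insert it, pin the column, remove all other variables not in $R_x$ or $E(R_x)$, and add the wiring.

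Right states are defined by reflection. We write $Z(s,t)$ for the partition function with a left state $s$ and a right state $t$ inserted. The symbol $\emptyset$ stands for no insertion, so $Z=Z(\emptyset,\emptyset)$.

The left cuts are $m$ consecutive multiples of $w$ lying between 20% and 30% of the width of $R$. The right cuts are chosen likewise between 70% and 80%. Each cut is assigned its own batch of the library.

An *island state* at a left cut $x$ takes its spins and classes from an undiscarded island. Any further wiring may involve only the anchored classes of that island and the live classes marked for $R$ or $R_x$. Let $\mathcal A$ be the set of island states at the left cuts whose islands come from the assigned batches. Define $\mathcal B$ in the same way on the right.

For $\alpha\in\mathcal A$ and $\beta\in\mathcal B$, each of $Z(\alpha,\emptyset)$, $Z(\emptyset,\beta)$ and $Z(\alpha,\beta)$ is the value of a smaller problem, times a factor 2 for each wired component that misses the new boundary. The new rectangle has area at most $4|R|/5$ and aspect ratio at most 3.

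*Recursion.* Small problems are evaluated from (4) by a transfer matrix. For the others, we first obtain approximations $\hat Z$ for the smaller problems. We put $\eta=\varepsilon(4|R|/5)^{20}$, and find by linear programming real numbers $\hat u_\alpha$ such that, for all $\beta\in\mathcal B$,

$$\Big|\sum_\alpha\hat u_\alpha\hat Z(\alpha,\beta)-\hat Z(\emptyset,\beta)\Big|\le5\eta\,\hat Z(\emptyset,\beta),\qquad \sum_\alpha|\hat u_\alpha|\,\hat Z(\alpha,\beta)\le3\hat Z(\emptyset,\beta).\tag{5}$$

We return

$$\hat Z=\sum_\alpha\hat u_\alpha\hat Z(\alpha,\emptyset).\tag{6}$$

All values are stored, and are recomputed only when their problem changes. The algorithm stops with an arbitrary configuration if (5) has no solution, if a computed value is not positive, or if a rectangle has more than $10k$ marked classes.

## Circuits, boundary effects

Write $Y\le\tilde Y$ if $\sigma\le\tilde\sigma$, every frozen $+$ link of $Y$ is one of $\tilde Y$, and every frozen $-$ link of $\tilde Y$ is one of $Y$. Wirings are ordered like frozen links. The following lemma is the monotonicity of Glazman and Lammers [16]. We include a proof because we need it for arbitrary wirings.

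**Lemma 1.** *The measure (3) is stochastically increasing in the pinned values and in the wiring. Increasing events are positively correlated.*

*Proof.* For a set of links $E$ and a set of wired pairs $\pi$, let $\Phi(E,\pi)$ be the uniform average over $\tau$ of
$$\prod_{ij\in E}(c+\tau_i\tau_j)\prod_{ij\in\pi}\mathbf 1[\tau_i=\tau_j].$$
By the Griffiths inequalities, $\Phi$ is increasing in $E$ and $\ln\Phi$ is supermodular in $(E,\pi)$.

By (4), the weight of $\sigma$ is proportional to $\Phi(E^+,\pi^+)\Phi(E^-,\pi^-)$. Here $E^\pm$ are the unpinned links with both ends $\pm$, and $\pi^\pm$ include the pinned frozen links. For the minimum of two spin configurations, $E^+$ is the intersection of the two sets, and for the maximum it contains their union. The reverse holds for $E^-$. Hence the Holley and FKG lattice conditions hold for $\sigma$.

Given $\sigma$, the frozen links of the two signs are independent FK–Ising configurations on $E^\pm$. Each is positively associated, and increases with its graph and wiring. Averaging over $\sigma$ gives both claims. ∎

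Adding a link to $E$ multiplies $\Phi$ by a number in $[1,c+1]$, and changing a link state alters the cluster count by at most one. This gives *finite energy*. A spin whose links are unpinned takes each value with probability bounded below. The same holds for each state of positive weight of a link with pinned ends.

A *$+$ circuit* is a circuit of frozen $+$ links.

**Lemma 2.** *There is $p_0>0$ such that an unpinned box $B(y,8n)$, with any boundary condition, contains a $+$ circuit around $B(y,n)$ with probability at least $p_0$.*

*Proof.* By Lemma 1 and spin reversal, it suffices to find a frozen $-$ circuit under the flat boundary condition.

We use the following case of Theorem 1.4 of [14]. Let $1\le c\le2$ and let $N$ be large. In any domain containing the box of radius $2N$ of the six-vertex lattice, with admissible boundary heights of modulus at most 1, the annulus between radii $N$ and $2N$ contains a surrounding circuit of adjacent heights $\ge3$, with probability bounded below in terms of $c$ alone.

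In our coordinates these boxes are diamonds. Condition on the outermost faces, whose heights are $\pm1$, and take $N=3n$. The faces on the resulting circuit lie in one connected set of faces with $h\ge3$. The links of its outer boundary separate height 3 from height 1. They are therefore frozen and have height 2, so they contain the required circuit. For bounded $n$, use finite energy. ∎

Suppose that $N$ such boxes $B(y,n)$ cover a curve. By positive correlation, all their circuits occur with probability at least $p_0^N$. Every dual path across the union of the boxes $B(y,8n)$ then meets a frozen $+$ link. This union therefore contains a frozen $+$ path along the curve, or a $+$ circuit if the curve is closed. We refer to this as *chaining*.

Now consider an annular subgraph of $\mathbb Z^2$, divided into three nested annuli, with pinned data $S$ on part of it. The rest of the graph consists of a part $a$ attached to the inner boundary and a separate part $b$ attached to the outer boundary. Both may contain pinnings and wirings. Denote the partition function by $Z_{ab}$ and the measure by $P_{ab}$.

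In the *lowest measure*, all unpinned boundary spins are $-$, and all $-$ boundary sites are wired. Let $p(S)$ be its probability that each of the three annuli contains a $+$ circuit around the hole. Part (c) below is a ratio mixing estimate of the kind studied by Alexander [17].

**Lemma 3.**

*(a) If further data $S'$ are drawn from $P_{ab}$, or from a stochastically higher law, then $\mathbb E\,p(S\cup S')\ge p(S)$.*

*(b) The measures $P_{ab}$ and $P_{a'b}$ can be coupled so that, with probability at least $p(S)$, they share a $+$ circuit around the hole and agree outside it.*

*(c) For all $a,a',b,b'$,*
$$p(S)^2\le\frac{Z_{ab}Z_{a'b'}}{Z_{ab'}Z_{a'b}}\le p(S)^{-2}.$$

*Proof.* By Lemma 1, a sample $Y^-$ of the lowest measure can be coupled below the other samples. The variables can be revealed in any adaptive order, with sites before their links.

(a) On the subgraph of $S'$, the data of $Y^-$ are lower than $S'$. Given these data, $Y^-$ has the three circuits with probability at most $p(S\cup S')$. Now average.

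(b) Reveal outward from the hole, up to the innermost $+$ circuit of $Y^-$. It is a $+$ circuit in both samples. A frozen circuit acts as a single site in the cluster count, so the conditional laws outside it coincide.

(c) Apply this exploration from both boundaries to $P_{ab'}$ and $P_{a'b}$. With probability at least $p(S)$, the two samples have the same configuration $\xi$ on the middle annulus, and $\xi$ contains a $+$ circuit. For such $\xi$, the quantity $Z_{ab}P_{ab}(\xi)$ is a function of $(a,\xi)$ times a function of $(b,\xi)$. Summing over these $\xi$,

$$p(S)\le\sum_\xi\sqrt{P_{ab'}(\xi)P_{a'b}(\xi)}=\sqrt{\frac{Z_{ab}Z_{a'b'}}{Z_{ab'}Z_{a'b}}}\ \sum_\xi\sqrt{P_{ab}(\xi)P_{a'b'}(\xi)}.$$

The last sum is at most 1. Exchanging $b$ and $b'$ gives the upper bound. ∎

We next count crossing clusters. Compare Aizenman's bounds for independent percolation [18]. Take a sample of a flat box, and let $U$ be either a trapezoid $D$ or the box minus a rectangle $F$. Let $N(y,n)$ be the number of clusters of the restriction to $U$ that meet $B(y,n)$ and leave $B(y,2n)$. In the second case we require $4n+1$ to be less than both sides of $F$.

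**Lemma 4.** *For a family of $O(m)$ boxes such that the $B(y,3n)$ have bounded overlap, $\sum N(y,n)=O(m^{3/2})$ except with probability $e^{-m^2}$.*

*Proof.* We first show that $N(y,n)$ has a uniform exponential tail, given everything outside $B(y,2n)$. We may assume that $n$ is large. Each counted cluster crosses one of four $n\times4n$ rectangles $Q$ in the short direction, say horizontally. By symmetry it suffices to bound the number $N^+$ of $+$ clusters of $Q\cap U$ that cross $Q$.

Condition on the event that $\gamma$ is the lowest crossing in the $i$th such cluster from below, and $\gamma'$ is the highest crossing in the $i$th from above, with $\gamma$ strictly below $\gamma'$. This event implies $N^+\ge2i-1$, and it does not involve the region between the two paths. That region lies in $U$, because vertical lines meet $Q\cap U$ in intervals.

Compare with a tall strip of the same width as $Q$, with wired $-$ boundary. By chaining, the strip has a frozen $+$ path along the whole height of $Q$ with probability at least some $p_1>0$. Pinning the interior of the strip to $+$ and frozen outside the region between $\gamma$ and $\gamma'$ increases this probability. The resulting boundary condition on the region is still lower than the actual one. Thus $\gamma$ and $\gamma'$ are joined with probability at least $p_1$, and
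$$P(N^+\ge2i)\le(1-p_1)P(N^+\ge2i-1).$$

Now let $M=\lceil\sqrt m\,\rceil$. Boxes with $n<M$ contribute $O(M)$ each. For each other box, cover $B(y,2n)$ by a grid of $O(M^2)$ boxes of radius $\lfloor n/M\rfloor$. Every cluster counted by $N(y,n)$ is counted by at least $M/3$ of these.

There are $O(m^2)$ grid boxes in all. Their doubles have bounded overlap, so they split into $O(1)$ families of disjoint boxes. By the conditional tail bound and Hölder's inequality, the total count has an exponential moment of size $e^{O(m^2)}$. It is therefore $O(m^2)$ except with probability $e^{-m^2}$. Divide by $M/3$. ∎

We apply these lemmas at the *ends* $o=(x,y_\pm)$ of a cut, when $g>0$. Call $o$ *plain* if its source is the outer source, or is an island with both tips at distance at least $w$ from $o$.

At a plain end we may replace the source by a pinned planar configuration that fills the half of $B(o,w/8)$ outside $R$. This is the sampled configuration, the island's $\zeta$, or, in a gap, the frozen $+$ configuration. Each marked class then has a site outside $B(o,w/8)$, namely a distant terminal or a back site. We attach all extra wiring at such sites. Lemma 3 now applies to the annulus about $o$ with radii $5g$ and $w/8$, divided into three annuli with equal ratios of radii.

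A cut is *good* if both its ends are plain and have $p(S)\ge1-\theta^2$, where $S$ denotes all pinned data in the annulus. When $g=0$, every cut is called good.

Until the last step of the proof, we suppose that the algorithm is fed exact independent samples, both for the library and for the variables already drawn.

**Lemma 5.** *An island is discarded with $\rho$-probability at most $e^{-m^2}$. Except with probability $e^{-m^2/6}$, every problem that can occur has at most $10k$ marked classes and, unless it is small, at least $m/3$ good cuts on each side.*

*Proof.* An anchored cluster extends a distance $d\ge g$ from a back site. Cover these back sites by boxes of radius about $d/10$. This takes $O(m+\ln(w/\max(g,1)))=O(m)$ boxes. Only $O(1)$ sites would need a radius below 1, and we count them separately. Lemma 4 gives the first claim if $C_2$ is large.

Consider next a cluster that joins a side of $\partial R$ to a terminal at distance more than $g$ from $R\cup\partial R$. It meets one of the two rays pointing outward from the ends of that side, perpendicular to it. If it does so at height $d$, its diameter is at least $\max(d,g/2)$.

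Cover the rays up to height $H/10$ by $O(m)$ boxes of radius about $\max(d,g)/10$. Add $O(1)$ boxes of radius $H/40$ along the side, which count the clusters of diameter above $H/10$. By Lemma 4 there are at most $k$ such clusters, except with probability $e^{-m^2}$. With the anchored classes and the gaps, each side contributes at most $2k+2$ marked classes.

The annulus at an end contains $q-O(1)$ dyadic annuli. By chaining, each has a $+$ circuit with conditional probability bounded below. Hence $p(\emptyset)\ge1-\theta^3$ if $C_1$ is large. By Lemma 3(a) and Markov's inequality, a plain end has $p(S)<1-\theta^2$ with probability at most $\theta$, even given the sample outside $B(o,w/8)$.

These boxes are disjoint. So more than $m/4$ of the $m$ upper ends fail with probability at most $2^m\theta^{m/4}$, and likewise for the lower ends. At most eight ends are not plain. This leaves at least $m/2-8\ge m/3$ good cuts.

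By finite energy, pinning a trial value of the next variable changes these probabilities by at most a constant factor. Finally, take a union bound over the $L^{O(1)}X^{O(1)}$ choices of sample, step, trapezoid and rectangle. Since $\ln X=o(m^2)$, the lemma follows for large $C_0$. ∎

## Accuracy in the rough phase and at $K_r$

Fix a problem that is not small and satisfies the conclusions of Lemma 5. For a real linear combination $\lambda$ of left states, and for $t$ a right state or $\emptyset$, put

$$Z(\lambda,t)=\sum_s\lambda_sZ(s,t),\qquad\|\lambda\|_t=\sum_s|\lambda_s|Z(s,t).$$

Summing over the variables between two columns turns a state $s$ into a nonnegative combination $Ts$ of states at the later column. The new wiring records which sites of that column and which live classes have become connected.

The coefficients of $Ts$ do not depend on $t$. Indeed, a class involved in the sum can affect the remaining graph only if it is live at the later column. Thus $Z(T\lambda,t)=Z(\lambda,t)$ and $\|T\lambda\|_t\le\|\lambda\|_t$. Moreover, $(Ts)_{s'}Z(s',t)/Z(s,t)$ is the probability of the state $s'$ in the model with $s$ and $t$ inserted.

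For a combination $\mu$ of island states, let $\mu_\zeta$ denote the part with island $\zeta$.

**Lemma 6.** *At a good cut $x$ there is a linear map $\Pi$, with nonnegative coefficients, from states at $x-w/2$ to combinations of island states at $x$, such that for all $s,t,\zeta$,*

$$\|T\Pi s-Ts\|_t=O(\theta)Z(s,t),\qquad\|(\Pi s)_\zeta\|_t\le2\Lambda\rho(\zeta)Z(s,t).\tag{7}$$

*Here $T$ transfers to column $x+w/2$, and $\Lambda=e^{O(m)}$. The islands are not required to be in the library.*

*Proof.* We first show that, with $s$ and $t$ inserted, the configuration on $D$ has law at most $\Lambda\rho$. Let $g>0$. Surround $D$ by three nested curves, at distances that are small fixed fractions of the minimum of $w$ and the distance to the rows $y_\pm$. This neighborhood of $D$ is unpinned, both in $R$ and in the library box.

The curves can be chained with $O(m+q)=O(m)$ boxes, so that $p(\emptyset)\ge e^{-O(m)}$. Apply Lemma 3(c), with $D$ pinned to $\zeta$ or left unpinned on the inside, and with the two environments on the outside. This gives the bound. If $g=0$, first omit the sites within distance $w_0$ of the tips, and then restore them by finite energy under $\rho$.

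Let $V$ be the configuration summed over in passing from column $x-w/2$ to column $x$. Then $Z(s,t)=\sum_VZ(s,V,t)$. Call $V$ *acceptable* if its island is not discarded and, when $g>0$, if $p(S\cup V)\ge1-\theta$ at both ends. By Lemma 3(a) and Markov's inequality, $V$ is unacceptable with probability at most $2\theta+\Lambda e^{-m^2}\le3\theta$, for every $s$ and $t$.

If $g>0$, modify $V$ near each end $o$ as follows. Delete every link of $V$ that has an endpoint in $B(o,4g)$ and is not a link of $D$. Then set the gap sites in $R$ to $+$ and freeze the links between them. If $g=0$, leave $V$ unchanged. Let $\alpha_V$ be the state that $s$ and the modified $V$ induce at $x$.

This is an island state. An unanchored class of $\zeta$ meets the back only where the outgoing links have been deleted. A live class marked for neither $R$ nor $R_x$ is not involved in $s$. Its terminals in columns $\le x$ are within distance $g$ of an end, so their links in $V$ have also been deleted. For $g=0$ there is no such live class.

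Define
$$\Pi s=\sum_{V\text{ acceptable}}\frac{Z(s,V,\emptyset)}{Z(\alpha_V,\emptyset)}\,\alpha_V .$$

The modifications lie in the holes of the two annuli. The wirings of $s$ and $t$ can be attached outside the annuli. Lemma 3(c), used at one end and then at the other, gives

$$\frac{Z(s,V,\emptyset)}{Z(\alpha_V,\emptyset)}\,Z(\alpha_V,t)=(1+O(\theta))\,Z(s,V,t).\tag{8}$$

Together with the bound $\Lambda\rho$, this proves the second part of (7).

Every class live at $x+w/2$ has a site outside $B(o,w/8)$. Connections between such sites do not depend on the interior of a frozen circuit within this box. By Lemma 3(b), the modification therefore changes the law of the state at $x+w/2$ by at most $2\theta$ in total variation. With (8), each acceptable $V$ contributes $O(\theta)Z(s,V,t)$ to the first norm in (7). The others contribute at most $3\theta Z(s,t)$ in total. ∎

**Lemma 7.** *Outside a further event of probability $e^{-m^2}$, every such problem admits a combination $u$ of states in $\mathcal A$ with*

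$$|Z(u,t)-Z(\emptyset,t)|\le\varepsilon Z(\emptyset,t),\qquad\|u\|_t\le2Z(\emptyset,t)\tag{9}$$

*for all $t\in\mathcal B\cup\{\emptyset\}$. The reflected statement holds for a combination $v$ of states in $\mathcal B$.*

*Proof.* Condition on the sample being generated, on the at most four library samples used by the problem's own islands, and on the batches of the right cuts. Each left batch retains at least $n=r-4$ independent samples. An island gives at most $J=(21k)^{21k}$ island states. Choose $C_3$ so that $n\ge(\Lambda J/\theta)^6$.

Let $x<x'$ be good cuts, with maps $\Pi$ and $\Pi'$. Let $\lambda$ be a combination of states at $x-w/2$ that depends only on earlier batches, and put $\mu=\Pi\lambda$. From the islands $\zeta_1,\dots,\zeta_n$ of the batch of $x$, form the unbiased estimate

$$\tilde\mu=\frac1n\sum_{i=1}^n\frac{\mu_{\zeta_i}}{\rho(\zeta_i)} .$$

It is a combination of states in $\mathcal A$. Let $\delta=T(\mu-\tilde\mu)$, taken at column $x'-w/2$. The norm of $\delta$ need not be small, but we show that the norm of $\Pi'\delta$ is.

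Let $\alpha'$ be an island state at $x'$ with island $\zeta'$. The second part of (7), used twice, gives

$$\big|(\Pi'T\mu_\zeta)_{\alpha'}\big|\,Z(\alpha',t)/\rho(\zeta)\le4\Lambda^2\rho(\zeta')\|\lambda\|_t .$$

Bound the mean error of each coefficient by its standard deviation, and sum over $\alpha'$. This gives
$$\mathbb E\|\Pi'\delta\|_t\le4\Lambda^2Jn^{-1/2}\|\lambda\|_t\le\theta\|\lambda\|_t.$$
Also $\mathbb E\|\tilde\mu\|_t\le\|\mu\|_t\le(1+O(\theta))\|\lambda\|_t$.

Changing one $\zeta_i$ changes $\|\Pi'\delta\|_t$ and $\|\tilde\mu\|_t$ by at most $8\Lambda^2J\|\lambda\|_t/n$. By the bounded differences inequality [19], except with probability $\exp(-e^m)$,

$$\|\Pi'\delta\|_t\le2\theta\|\lambda\|_t,\qquad\|\tilde\mu\|_t\le(1+O(\theta))\|\lambda\|_t .$$

Transfer the residual $\lambda-\tilde\mu$ to column $x'+w/2$. It becomes

$$\lambda'=(T\lambda-T\Pi\lambda)+(T\delta-T\Pi'\delta)+T\Pi'\delta .$$

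The first two terms are bounded by (7), and the third by the preceding estimate. Hence
$$Z(\lambda,t)=Z(\tilde\mu,t)+Z(\lambda',t),\qquad\|\lambda'\|_t=O(\theta)\|\lambda\|_t.$$

Start with the nonnegative $\lambda$ obtained by summing over everything to the left, so that $\|\lambda\|_t=Z(\emptyset,t)$. Repeat the step on $\lfloor m/6\rfloor$ successive pairs of good cuts, and let $u$ be the sum of the estimates $\tilde\mu$. The final residual has relative norm $(O(\theta))^{\lfloor m/6\rfloor}\le\varepsilon$. Summing the geometric bounds on the estimates gives $\|u\|_t\le2Z(\emptyset,t)$.

The construction of $u$ does not depend on $t$. A union bound over the $e^{O(m^2)}$ choices of problem, step and $t$ completes the proof. ∎

It remains to check that errors do not grow too quickly in the recursion.

**Lemma 8.** *On the events of Lemmas 5 and 7, the algorithm does not stop prematurely, and each value is computed with relative error at most $\varepsilon|R|^{20}$.*

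*Proof.* We use floating point numbers with $O(m^2)$ bits, which suffices for small problems. For the others, the smaller problems have relative error at most $\eta$ by induction. Since $|R|\le2L^2$, we have $\varepsilon\le\eta\le1/100$ for large $C_0$. By (9), $u$ satisfies (5), even with the constants 5 and 3 replaced by 4.1 and 2.1.

Any solution $\hat u$ of (5) satisfies, for all $\beta\in\mathcal B$,

$$\|\hat u\|_\beta\le3.1\,Z(\emptyset,\beta),\qquad|Z(\hat u,\beta)-Z(\emptyset,\beta)|\le10\eta\,Z(\emptyset,\beta).$$

The reflected form of (9) gives $|Z(\alpha,v)-Z(\alpha,\emptyset)|\le\varepsilon Z(\alpha,\emptyset)$ for $\alpha\in\mathcal A\cup\{\emptyset\}$, and $\sum_\beta|v_\beta|Z(\emptyset,\beta)\le2Z$. Therefore

$$\|\hat u\|_\emptyset\le(1-\varepsilon)^{-1}\sum_\beta|v_\beta|\,\|\hat u\|_\beta\le7Z .$$

The successive differences in the list
$$\hat Z,\quad Z(\hat u,\emptyset),\quad Z(\hat u,v),\quad Z(\emptyset,v),\quad Z$$
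are thus at most $7\eta Z$, $7\varepsilon Z$, $20\eta Z$ and $\varepsilon Z$. Allowing for rounding, the relative error is at most $36\eta$. This is less than $\varepsilon|R|^{20}$, because $(5/4)^{20}>36$. ∎

## Scaling of the computer time with the lattice size

We first count the problems on a given rectangle. An island on a given side is specified by its scale, its library sample and its tips. At each scale the tips have $e^{O(m)}$ possible positions, since $w/\max(g,1)=e^{O(m)}$. There are at most $(10k)^{10k}$ extra wirings. A rectangle therefore carries $X^{O(1)}$ problems, and $|\mathcal A|,|\mathcal B|=X^{O(1)}$.

Each value is obtained from those of smaller problems in time $X^{O(1)}$. To see this, divide each row of (5) by $\hat Z(\emptyset,\beta)$, and rescale each unknown so that its largest coefficient is 1. All solutions then have entries of modulus at most 3. The slack found in Lemma 8 lets us tighten the constants slightly and round the coefficients to $O(m^2)$ binary places. The linear program then has size $X^{O(1)}$ and is solved in polynomial time. A small problem has perimeter $O(m)$, and its transfer matrix costs $e^{O(m)}$.

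We must also list the smaller problems and their factors of 2. For each source we store the class of each terminal, the extent of each class, and whether it is anchored. This costs $L^2X^{O(1)}$ for all islands up to translation, and $O(L\ln L)$ per line for the outer source. The list for one problem then costs its perimeter times $X^{O(1)}$. It does not change while a line is being drawn.

Each side of a rectangle of scale $w$ lies on $\partial F$ or at a multiple of $w$, and has length $O(mw)$. There are $O(\ln L)$ scales. The work for one sample thus has three parts.

1. Problems with no side on $\partial F$ never change. At scale $w$ there are $(L/w)^2m^{O(1)}$ such rectangles. Their total cost is $L^2X^{O(1)}$.
2. For each of the $O(L)$ lines we set up and evaluate the problems with a side on $\partial F$. At scale $w$ there are $(L/w)m^{O(1)}$ such rectangles. The cost is $LX^{O(1)}$ per line.
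3. Pinning one of the $O(L^2)$ variables changes only the problems that contain it. These lie on $m^{O(1)}$ rectangles per scale. The cost is $X^{O(1)}$ per variable.

The library consists of $X^{O(1)}$ samples of boxes with sides at most $2L$. The total time is therefore $L^2X^{O(1)}$, which is (2).

Finally we remove the assumption that the algorithm is fed exact samples. Under that assumption, Lemma 8 shows that every conditional probability is computed within $O(\varepsilon L^{40})$, except with probability $2e^{-m^2/6}$.

Couple the actual run, including the generation of the library, to an exact run, one variable at a time. The probability that they first differ at a given step is at most the expected error at that step with exact input, where a premature stop counts as error 1. There are $L^2X^{O(1)}$ steps. The runs therefore differ with probability at most $\varepsilon L^{42}X^{O(1)}$. This is below $L^{-\kappa}$ when $C_0$ is large, and the theorem is proved. ∎

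## Conclusions and outlook

An independent BCSOS configuration can be generated with the work of $L^{o(1)}$ sweeps for every $0\le K\le K_r$. The positive exponents measured at $K_r$ for the VMR and loop algorithms are therefore not an intrinsic cost of the constraints or of the transition. At $K=K_r$, summing (3) over the spins gives the critical random-cluster model with cluster weight 4. The same bound thus holds for the critical four-state Potts model with monochromatic boundary.

The result is asymptotic. Our constants are large, and we make no claim that the algorithm competes with cluster updates at accessible lattice sizes. It is a direct sampler, and gives no bound on the autocorrelation times of those updates. We have treated flat boundaries, whereas the measurements in [2,3] used periodic ones. The restriction $K\le K_r$ enters only through Lemma 2. Periodic boundaries, and a bound uniform in the correlation length of the smooth phase, are natural next questions.
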